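# A short proof of the structure theorem for graphs with no induced $P_5$ or $\overline{P_5}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chudnovsky, Maceli and Penev proved that the $\{P_5,\overline{P_5}\}$-free graphs are exactly the graphs built from split graphs and pentagons by substitution, split graph unification, and split graph unification in the complement. We give a short, self-contained proof. Take a largest connected set that is anticomplete to an edge, maximizing over the graph and its complement together. The required decomposition can be read off directly from this set.

## 1. Introduction

Graphs are finite and simple. A graph *contains* $H$ if it has an induced subgraph isomorphic to $H$, and is *$H$-free* otherwise. A *pentagon* is $C_5$, a *house* is $\overline{P_5}$, and $2K_2=\overline{C_4}$. A graph is *split* if its vertex set is the union of a clique and a stable set.

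Two disjoint vertex sets are *complete* to each other if all edges between them are present, and *anticomplete* if none is. A vertex outside a set $X$ is *mixed* on $X$ if it has both a neighbor and a non-neighbor in $X$. A graph $G$ is *prime* if some vertex is mixed on $X$ whenever $2\le |X|<|V(G)|$.

To *substitute* a graph $F$ for a vertex $v$ is to replace $v$ by $F$ and join all of $F$ to the former neighbors of $v$. A graph that is not prime is obtained by substitution from two smaller induced subgraphs. If $H$ is prime, as $P_5$, $\overline{P_5}$ and $C_5$ are, then substitution preserves $H$-freeness.

A *frame* of $G$ is a partition $(A,B,C,L,T)$ of $V(G)$, in which only $B$, $L$ and $T$ may be empty, such that:

- $A$, $C$ and $T$ are pairwise anticomplete, and $T$ is stable;
- $A$ is complete to $B$;
- $L$ is a clique and is complete to $B\cup C$.

The two *pieces* of the frame are:

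- $G_1$, obtained from $G[A\cup L\cup T]$ by adding a vertex $c^*$ with neighborhood $L$;
- $G_2$, obtained from $G-A$ by adding a vertex $a^*$ with neighborhood $B$.

We call $G$ the *split graph unification* of $G_1$ and $G_2$. This is exactly the operation of [1, Section 5], described starting from $G$ rather than from the "composable pair" $(G_1,G_2)$. A frame is a *split graph divide* if $|A|,|C|\ge2$, $L\neq\emptyset$, and every vertex of $L$ is mixed on $A$. In that case both pieces are *smaller* than $G$, meaning that they have fewer vertices.

**Theorem 1** (Chudnovsky, Maceli and Penev [1, 6.1–6.3]). *A graph $G$ is $\{P_5,\overline{P_5}\}$-free if and only if at least one of the following holds:*

1. *$G$ is split;*
2. *$G$ is a pentagon;*
3. *$G$ is obtained by substitution from smaller $\{P_5,\overline{P_5}\}$-free graphs;*
4. *$G$ or $\overline G$ is obtained by split graph unification from smaller $\{P_5,\overline{P_5}\}$-free graphs.*

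*Consequently, the $\{P_5,\overline{P_5}\}$-free graphs are exactly those obtained from split graphs and pentagons by repeated substitutions, split graph unifications, and split graph unifications in the complement. The same statements hold for $\{P_5,\overline{P_5},C_5\}$-free graphs, with pentagons omitted.*

### Previous proofs

The difficulty is to find a split graph divide in a prime graph or its complement. The original proof [1] first removes pentagons using a theorem of Fouquet [6]. It then applies a theorem of Chudnovsky and Maceli [3] on simplicial vertices to obtain a skew partition, which it refines through a series of lemmas.

The simplest previous proof that I know is due to Chudnovsky, Esperet, Lemoine, Maceli, Maffray and Penev [2], who use a variant of the operation. It relies on Fouquet's theorem and on the Földes–Hammer characterization of split graphs [5]. It takes a maximal set inducing at least two nontrivial components and proves a nine-part structure theorem about that set, using two further extremal choices. It then constructs a divide in $G$ or in $\overline G$, with a separate construction and verification for each case.

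### What is new

The contribution is a simpler proof of the decomposition, Theorem 3 below. We maximize the size of a single connected set, over $G$ and $\overline G$ simultaneously.

Steps (1)–(3) of our proof are elementary observations with counterparts in [2]. The remaining obstacle is that the vertices mixed on $A$ need not form a clique, and much of the work in [2] goes into handling this. With our choice they do form a clique, since a non-edge among them would give a house or a larger set in the complement.

This removes the intermediate structure theorem, the analysis of anticomponents, and the second construction. We do not assume that the graph is $C_5$-free, so Fouquet's theorem is not needed either. The only outside result we use is the Földes–Hammer theorem, whose standard one-paragraph proof is in the appendix.

Sections 2 and 3 prove Theorem 1. Section 4 shows that the same partition also yields the variant in [2].

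## 2. The decomposition

We write $\operatorname{house}(x;p,q,r,s)$ for an induced four-cycle $p\,q\,r\,s$ together with a vertex $x$ adjacent to $p,q$ and not to $r,s$. These five vertices induce a house. Note also that a vertex mixed on a connected set is mixed on some edge of that set.

Földes and Hammer [5] proved that every $\{2K_2,C_4,C_5\}$-free graph is split. We start with a known consequence; see [4].

**Lemma 2.** *If a prime graph $G$ is neither split nor a pentagon, then $G$ or $\overline G$ contains $2K_2$.*

*Proof.* Suppose that $G$ is $\{2K_2,C_4\}$-free. As $G$ is not split, it contains a pentagon $Q=q_1q_2q_3q_4q_5$. As $G$ is prime and $G\ne Q$, some vertex $v$ is mixed on $Q$. Complementing if necessary, we may assume that $v$ has one or two neighbors in $Q$. Two non-adjacent neighbors would give an induced $C_4$. So we may assume that these neighbors are $q_1$ and possibly $q_2$. Then $vq_1$ and $q_3q_4$ form an induced $2K_2$, a contradiction. ∎

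**Theorem 3.** *If a prime $\{P_5,\overline{P_5}\}$-free graph $G$ is neither split nor a pentagon, then $G$ or $\overline G$ has a split graph divide.*

*Proof.* Call a vertex set *remote* in a graph if it induces a connected subgraph and is anticomplete to the two ends of some edge outside it. **Among all sets that are remote in $G$ or remote in $\overline G$, choose a largest one, $D$.** By Lemma 2, $|D|\ge2$. The statement is invariant under complementation, so assume that $D$ is remote in $G$.

Let $N$ be the set of vertices outside $D$ with a neighbor in $D$, and let $R=V(G)\setminus(D\cup N)$. Then $G[R]$ has an edge. Define:

- $A$, the vertex set of one component of $G[R]$ with at least two vertices;
- $T$, the set of isolated vertices of $G[R]$;
- $C=D\cup\bigl(R\setminus(A\cup T)\bigr)$;
- $B$, the set of vertices of $N$ that are complete to $A$;
- $L=N\setminus B$.

By construction, $A,C,T$ are pairwise anticomplete, $T$ is stable, $A$ is complete to $B$, and $|A|,|C|\ge2$. Since $G$ is prime, some vertex is mixed on $A$, so $L\ne\emptyset$. The next four steps verify the remaining conditions.

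**(1)** *Every $v\in N$ is adjacent to an end of every edge of $G[R]$. In particular, every vertex of $L$ is mixed on $A$.*

Otherwise $D\cup\{v\}$ is a larger remote set.

**(2)** *$L$ is complete to $C$.*

Let $\ell\in L$. By (1), there is an edge $aa'$ of $G[A]$ with $\ell$ adjacent to $a$ and not to $a'$. By (1) and the definition of $N$, the vertex $\ell$ has a neighbor in every component of $G[C]$. So if $\ell$ is not complete to $C$, there is an edge $cc'$ of $G[C]$ with $\ell$ adjacent to $c$ and not to $c'$. Then $a'\,a\,\ell\,c\,c'$ is an induced $P_5$.

**(3)** *$L$ is complete to $B$.*

Suppose that $\ell\in L$ and $b\in B$ are non-adjacent. Take $a,a'$ as in (2), and let $d\in D$ be a neighbor of $b$. Then $G$ contains $\operatorname{house}(a';a,b,d,\ell)$.

**(4)** *$L$ is a clique.*

Since $G$ is prime, some vertex $b$ is mixed on $D$, and $b\in B$ by (2). Let $d\in D$ be a non-neighbor of $b$. Suppose that $\ell,\ell'\in L$ are distinct and non-adjacent, and let $a\in A$ be a neighbor of $\ell$. Then $a$ is also adjacent to $\ell'$, since otherwise $G$ contains $\operatorname{house}(a;\ell,b,\ell',d)$.

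Now consider $D\cup\{a\}$ in $\overline G$. It is connected there, because $a$ has no neighbor in $D$ in $G$. It is also anticomplete there to the edge $\ell\ell'$. So it is remote in $\overline G$, contrary to the choice of $D$.

Thus $(A,B,C,L,T)$ is a split graph divide. ∎

## 3. Proof of Theorem 1

It remains to check that the operation respects the forbidden subgraphs. The following lemma condenses the arguments of [1, 5.2–5.4]. We use the fact that among $P_5$, $C_5$ and the house, only the house has a triangle, and it has exactly one.

**Lemma 4.** *Let $H\in\{P_5,\overline{P_5},C_5\}$, and let $G_1,G_2$ be the pieces of a frame $(A,B,C,L,T)$ of $G$.*

*(a) If $G_1$ and $G_2$ are $H$-free, then so is $G$.*

*(b) If $G$ is $H$-free and the frame is a split graph divide, then $G_1$ and $G_2$ are $H$-free.*

*Proof.* (a) Substituting $G_2[C]$ for $c^*$ in $G_1$ gives $G-B$. Substituting $G_1[A]$ for $a^*$ in $G_2$ gives $G$ with all edges between $A$ and $L$ deleted. Both resulting graphs are $H$-free. So any induced copy of $H$ in $G$ contains a vertex $b\in B$ and an edge $a\ell$ with $a\in A$ and $\ell\in L$.

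Now $ab\ell$ is a triangle, so the copy is a house and its other two vertices $u,v$ are adjacent. Neither lies in $B\cup L$, since it would form a second triangle with $a\ell$ or $b\ell$. Hence $u,v$ are both in $A$ or both in $C$. But then $uvb$ or $uv\ell$ is a second triangle, a contradiction.

(b) Any vertex of $C$ can play the role of $c^*$, so $G$ contains $G_1$, and $G_1$ is $H$-free. Suppose that a set $W$ induces $H$ in $G_2$. Then $a^*\in W$.

If $|W\cap L|\le1$, some vertex of $A$ is anticomplete to $W\cap L$. Replacing $a^*$ by that vertex gives a copy of $H$ in $G$. So $W$ contains two vertices of $L$, and every neighbor of $a^*$ forms a triangle with them. As $a^*$ has a neighbor in $W$, the graph $H$ is a house. But then $a^*$ has at least two neighbors in $W$, giving two triangles, a contradiction. ∎

*Proof of Theorem 1.* Both classes in the theorem are closed under complementation and substitution, and by Lemma 4(a) under split graph unification. Both contain all split graphs, since induced subgraphs of split graphs are split and $P_5,\overline{P_5},C_5$ are not. The pentagon is $\{P_5,\overline{P_5}\}$-free. This proves the "if" statements.

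Conversely, let $G$ belong to either class, and suppose that it is neither split nor a pentagon. If $G$ is not prime, it is obtained by substitution from smaller induced subgraphs. If $G$ is prime, Theorem 3 gives a split graph divide of $G$ or $\overline G$. Its pieces are smaller than $G$ and belong to the same class by Lemma 4(b).

The statements about repeated operations follow by induction on $|V(G)|$. ∎

## 4. The variant in [2]

This section is not needed for Theorem 1. The *split unification* of [2] uses frames satisfying three further conditions:

- **(J1)** Some $a_0\in A$ is complete to $L$.
- **(J2)** No vertex of $C$ is mixed on a non-adjacent pair in $B$ (equivalently, on a component of $\overline G[B]$).
- **(J3)** Some $c_0\in C$ is complete to $B$.

Its pieces are the induced subgraphs $G_1'=G-(C\setminus\{c_0\})$ and $G_2'=G-(A\setminus\{a_0\})$.

**Proposition 5.** *The divide constructed in Theorem 3 satisfies (J1)–(J3).*

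*Proof.* (J1) Take an edge $aa'$ of $G[A]$. If neither end is complete to $L$, choose $\ell,\ell'\in L$ non-adjacent to $a',a$ respectively. By (1), $\ell a$ and $\ell'a'$ are edges. Any $d\in D$ then gives $\operatorname{house}(d;\ell,\ell',a',a)$.

(J2) Suppose that $b,b'\in B$ are non-adjacent, and $c\in C$ is adjacent to $b$ and not to $b'$. Any non-adjacent $\ell\in L$ and $a\in A$ give $\operatorname{house}(c;\ell,b,a,b')$.

(J3) We argue as in [2, Lemma 2.2]. Fix $a\in A$, and choose $d\in D$ with the most neighbors in $B$. Suppose that $d$ has a non-neighbor $b\in B$. A shortest path from $b$ to $d$ in $G[D\cup\{b\}]$ stays induced when $a$ is prepended. As $G$ is $P_5$-free, that shortest path has the form $b\,d'\,d$. By the choice of $d$, some $b'\in B$ is adjacent to $d$ and not to $d'$. By (J2), $bb'$ is an edge. This gives $\operatorname{house}(a;b,b',d,d')$. ∎

**Corollary 6** ([2]). *Theorem 1 also holds with split unification in place of split graph unification.*

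*Proof.* The "only if" direction follows from Theorem 3 and Proposition 5, since $G_1'$ and $G_2'$ are smaller induced subgraphs. For the other direction we need the analogue of Lemma 4(a). For completeness we include the argument of [2, Theorem 4.2].

Suppose that $G_1',G_2'$ are $H$-free and $W$ induces $H$ in $G$. Then $W$ contains non-adjacent $b\in B$ and $c\in C$, since otherwise substituting $G[C]$ for $c_0$ in $G_1'$ would produce a graph containing $H$. Likewise, $W$ contains non-adjacent $a\in A$ and $\ell\in L$. So $a\,b\,\ell\,c$ is an induced path. Let $w$ be the fifth vertex of $W$.

If $H$ is $P_5$ or $C_5$, then $w$ is adjacent to neither $b$ nor $\ell$. So $w\in T$, and $w$ is isolated in $G[W]$, a contradiction. If $H$ is a house, then $w$ is adjacent to $a$, to $c$, and to exactly one of $b,\ell$. This forces $w\in B$ with $w$ non-adjacent to $b$. Then $c$ is mixed on $\{b,w\}$, contrary to (J2). ∎

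## Appendix: the Földes–Hammer theorem

We recall the standard proof (see [7]) that a $\{2K_2,C_4,C_5\}$-free graph $G$ is split.

Choose a maximum clique $K$ such that $G-K$ has as few edges as possible, and suppose that $G-K$ has an edge $xy$. As $G$ is $C_4$-free, we may assume that every neighbor of $x$ in $K$ is a neighbor of $y$. The vertex $y$ has a non-neighbor $k\in K$, and only one, since two would form a $2K_2$ with $xy$. So $K'=(K\setminus\{k\})\cup\{y\}$ is also a maximum clique, and $x$ has a non-neighbor $k'\in K\setminus\{k\}$. Comparing $K$ with $K'$ shows that $k$ has at least as many neighbors as $y$ outside $K\cup\{y\}$. Since $x$ is adjacent to $y$ and not to $k$, some $z\notin K\cup\{y\}$ is adjacent to $k$ and not to $y$. Then $zx$ is an edge, or $kz$ and $xy$ would form a $2K_2$. Now $z\,x\,y\,k'$ is an induced $C_4$ if $zk'$ is an edge, and $z\,x\,y\,k'\,k$ is an induced $C_5$ otherwise. This contradiction shows that $G-K$ has no edges. ∎
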